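\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tv}{d_{\textsc{tv}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erf}{erf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Cutoff and limit profile for the Facilitated Exclusion Process in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
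\begin{document}
\maketitle

\begin{abstract}
We study the Facilitated Exclusion Process (FEP) on the torus $(\mathbb Z/N\mathbb Z)^d$, $d\ge2$, when the number $n$ of empty sites diverges and is at most $N^d/(\log N)^{C}$. We prove cutoff at time $\frac{N^2}{8\pi^2}\log n$, with a window of order $N^2$ and an explicit Gaussian profile. The process is neither reversible nor attractive, and its invariant measure is not known. The proof rests on a labelling under which every empty site moves as a martingale, and on a second-order regularity estimate for the semigroup.
\end{abstract}

\section{Introduction}
In the Facilitated Exclusion Process (FEP), particles jump to neighbouring empty sites, but only with the help of an adjacent particle. The model was proposed in \cite{RPV}, under the name of conserved lattice gas, to study absorbing-state phase transitions. Much of its physical interest lies in dimensions two and higher, where it has mainly been studied numerically \cite{RPV,ERSS}.

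On the circle, convergence to equilibrium is well understood. Ayre and Chleboun \cite{AC} and Erignoux and Massouli\'e \cite{EM} found the order of the mixing time, and Massouli\'e \cite{M} proved cutoff and asked about the window and the profile. These works map the FEP to an attractive process, which on the ergodic component is the Simple Symmetric Exclusion Process (SSEP). No such mapping is known for $d\ge2$. A jump that isolates a particle cannot be reversed, and there is no formula for the invariant measure. Kim, Lee and Seo \cite{KLS} recently found, for one of the two natural versions of the model, the density above which the recurrent class is unique. They also estimated the transience time at lower densities. To our knowledge, no polynomial bound on the mixing time was available for $d\ge 2$.

Our main result gives the mixing time, the cutoff window and the limit profile for both versions, in every dimension $d\ge2$ (Theorem \ref{th1}). The number of empty sites, or \emph{holes}, can be any diverging sequence up to the volume divided by a power of $\log N$. Even for the SSEP, cutoff in higher dimensions is recent: see Hermon, Kozma and Salez \cite{HKS}, Chen \cite{Chen}, who also obtains a Gaussian profile, and \cite{HK}. The profile on the circle is due to Lacoin \cite{Lac}. These results concern a reversible process with a uniform invariant measure and exact algebraic structure, none of which we have. Tran \cite{Tran} proved cutoff without an explicit invariant measure for the Glauber--Exclusion process, which is not conservative.

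The FEP cannot simply be coupled with the SSEP or with independent walks. When $n$ is large, each hole meets other holes a polynomial number of times before the system mixes, and the invariant measure can be asymptotically singular to the uniform one (Remark \ref{rem:sing}). We proceed as follows. By letting holes exchange labels, we make each of them a martingale. The effect of an encounter on an observable is then a \emph{second} difference, whose influence after time $u$ is of order $1/u$. The total effect of encounters is thus of the order of the density of holes times $\log N$. This lets us show that one additional hole behaves like a random walk independent of all the others, although we do not know their law. A variance identity then shows that this hole is hidden among the others up to an error of order $n^{-1/2}$, and a covariance identity gives the exact constant.

Several ingredients are classical. Exchanging the labels of neighbours is the stirring construction of the SSEP. Comparing finitely many particles with independent walks by Duhamel's formula is a standard tool, see \cite{DP}. That the FEP has no total drift reflects its gradient property, see \cite{ERSS}. Our last step imitates the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL}, and the lower bound uses slow Fourier modes as in Wilson \cite{W}.

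We do not reach a fixed positive density of holes, and that case remains open. There, the factor $\log N$ above is no longer compensated. One expects the diffusion coefficient to differ from $1$, and it would have to be constructed along with the proof.

\subsection*{Notation and conventions}
We fix $d\ge2$ and write $\T=(\mathbb Z/N\mathbb Z)^d$, with Euclidean distance and balls $B(x,r)$. We always take $N$ large. The following scales are used throughout.
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|l|l|}
\hline
$L=\lceil\log N\rceil$ & logarithmic factor\\
$R=L^{\Gamma}$ & smallest length at which the density is controlled\\
$t_*=N^2/L^2$ & a time that is short on the diffusive scale\\
$T=dLN^2$ & time horizon\\
\hline
\end{tabular}
\end{center}
\begin{itemize}
\item Constants $c,C>0$ depend only on the model (and on the parameter $s$ of Theorem \ref{th1} where relevant), never on $\Gamma$. We write $a\lesssim b$ for $a\le L^Cb$, with an exponent that depends only on the model. The constant $\Gamma$ is chosen last, so large that the finitely many expressions $L^CR^{-c}$ below tend to $0$.
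\item A quantity is \emph{negligible} if it is $O(N^{-m})$ for every $m$, uniformly in the initial configuration. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. All our functions are bounded by $N^C$. We therefore discard such complements, and omit negligible additive terms.
\item We set $\cV=\{\pm e_1,\dots,\pm e_d\}$, $\nabla_vg(x)=g(x+v)-g(x)$, $\nabla=(\nabla_v)_{v\in\cV}$ and $\Delta=\sum_v\nabla_v$. The heat kernel of $\Delta$ is $p_u$, and its spectral gap is $\lambda=2-2\cos(2\pi/N)$. The function $\phi:\T\to\mathbb R^{2d}$ has coordinates $\sqrt2\cos(2\pi x_a/N)$ and $\sqrt2\sin(2\pi x_a/N)$, $1\le a\le d$.
\end{itemize}
We use the following standard bounds. For $u\le T$, $r=\sqrt{1+u}$ and $m\le2$,
\begin{equation}\label{hk}
|\nabla^mp_u(x)|\lesssim r^{-d-m}e^{-|x|/r},\qquad \|\nabla^mp_u\|_1\le Cr^{-m}.
\end{equation}
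The first bound holds with a constant in place of $L^C$ if $u\le2N^2$, and $p_u\ge cr^{-d}$ on $B(0,r)$ if $u\ge1$. Moreover,
\begin{align}
\|p_u*g\|_\infty&\le Ce^{-\lambda u}\|g\|_\infty&&\text{if }\textstyle\sum_xg(x)=0,\label{gap}\\
N^dp_u(x-y)&=1+e^{-\lambda u}\phi(x)\cdot\phi(y)+O(e^{-2\lambda u})&&\text{if }u\ge N^2.\label{modes}
\end{align}
We also use Freedman's inequality \cite{F}: a martingale started at $0$, with jumps at most $b$ and predictable bracket at most $V$, leaves $[-x,x]$ with probability at most $2\exp(-x^2/(2V+2bx))$.

\section{Model and results}
The FEP is the Markov process on $\{0,1\}^\T$ with generator
\[
\cL f(\eta)=\sum_{x\in\T}\sum_{v\in\cV}c_{x,v}(\eta)\,\eta_x(1-\eta_{x+v})\big(f(\eta^{x,x+v})-f(\eta)\big),
\]
where $\eta^{x,x+v}$ is $\eta$ with the two sites exchanged. We treat the two constraints
\[
c_{x,v}(\eta)=\max_{v'\in\cV}\eta_{x+v'}\quad\text{(isotropic rule \cite{RPV,ERSS})},\qquad c_{x,v}(\eta)=\eta_{x-v}\quad\text{(directional rule \cite{KLS})}.
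\]
Both reduce to the usual FEP when $d=1$.

We identify a configuration with its set of holes $A$. Its cardinality $n=n(N)$ is conserved. We write $(A_t)$ for the process, $P_t$ for its semigroup, and $A+x$, $A-x$ for $A\cup\{x\}$, $A\setminus\{x\}$. For $s\in\mathbb R$, let
\[
t_N(s)=\frac{N^2}{8\pi^2}\log n+sN^2,\qquad \erf(z)=\frac2{\sqrt\pi}\int_0^ze^{-y^2}\,dy.
\]

\begin{theorem}[Cutoff and limit profile]\label{th1}
For each $d\ge2$ there is $C_*$ such that the following holds for both rules. Assume that $n\to\infty$ and $n\le N^d/(\log N)^{C_*}$. Then, for $N$ large, the FEP with $n$ holes has a unique invariant measure $\pi$, and for every $s\in\mathbb R$,
\[
\lim_{N\to\infty}\ \max_{|A|=n}\tv\big(P_{t_N(s)}(A,\cdot),\pi\big)=\erf\Big(\frac{\sqrt d}{2}\,e^{-4\pi^2s}\Big).
\]
\end{theorem}
The maximum includes transient configurations and configurations with frozen regions. In particular there is cutoff, and the $\varepsilon$-mixing time equals
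\[
\frac{N^2}{8\pi^2}\log n+\frac{N^2}{4\pi^2}\log\frac{\sqrt d}{2\erf^{-1}(\varepsilon)}+o(N^2).
\]
Our second result gives the profile from each initial configuration. Let
\[
\mathfrak m(A)=\Big(\sum_{a=1}^d\Big|\frac1n\sum_{x\in A}e^{2\pi ix_a/N}\Big|^2\Big)^{1/2}\le\sqrt d .
\]

\begin{theorem}[Profile as a function of the initial configuration]\label{th2}
If $(\log N)^{C_*}\le n\le N^d/(\log N)^{C_*}$, then for every $s\in\mathbb R$, uniformly in $A$ with $|A|=n$,
\[
\tv\big(P_{t_N(s)}(A,\cdot),\pi\big)=\erf\Big(\frac{\mathfrak m(A)}2\,e^{-4\pi^2s}\Big)+o(1).
\]
\end{theorem}

\begin{remark}
We prove both theorems for every balanced gas in the sense of Definition \ref{def:bal}.
\end{remark}

\begin{remark}\label{rem:sing}
The measure $\pi$ need not be close to uniform. Under the directional rule, a jump never creates an empty cube $x+\{0,1\}^d$, since the last particle to leave would need a facilitating particle inside the cube. So $\pi$ is carried by configurations with no empty cube. If $N^d(n/N^d)^{2^d}\to\infty$, a second moment computation shows that a uniform configuration has one with probability tending to $1$. The total variation distance between the two measures then tends to $1$.
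\end{remark}

\section{Structure of the proof}
The main regime is
\begin{equation}\label{regime}
R^2\le n\le (N/R)^d .
\end{equation}
In the next three propositions, $\pi$ is any invariant measure with $n$ holes.

\begin{proposition}[Upper bound]\label{UB}
Under \eqref{regime}, uniformly in $A$,
$\tv(P_{t_N(s)}(A,\cdot),\pi)\le\erf(\mathfrak m(A)e^{-4\pi^2s}/2)+o(1)$.
\end{proposition}

\begin{proposition}[Lower bound]\label{LB}
Under \eqref{regime}, uniformly in $A$,
$\tv(P_{t_N(s)}(A,\cdot),\pi)\ge\erf(\mathfrak m(A)e^{-4\pi^2s}/2)-o(1)$.
\end{proposition}

\begin{proposition}[Few holes]\label{few}
If $n\to\infty$ and $n\le R^2$, the limit in Theorem \ref{th1} holds.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Take $C_*=d\Gamma+1$. Propositions \ref{UB} and \ref{LB} give Theorem \ref{th2}. The holes fit in a cube of side $o(N)$, so $\max_A\mathfrak m(A)\to\sqrt d$. With Proposition \ref{few}, and passing to subsequences, this gives the limit in Theorem \ref{th1}. For $s$ large, all invariant measures are within distance $1/4$ of the same law $P_{t_N(s)}(A,\cdot)$. Two of them cannot have disjoint supports, so there is only one recurrent class.
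\end{proof}

Section \ref{sec:lab} introduces the labelling and shows that the holes spread out. Section \ref{sec:reg} contains the central estimate, Proposition \ref{reg}. Propositions \ref{UB} and \ref{few} are proved in Section \ref{sec:ub}, and Proposition \ref{LB} in Section \ref{sec:lb}.

\section{A martingale labelling}\label{sec:lab}
\subsection{Balanced gases}
\begin{definition}[Balanced gas]\label{def:bal}
Fix $r_0\ge2$. Consider labelled holes at distinct sites. A move is either the jump of a hole to a neighbouring site that contains no hole, or the exchange of two holes at distance at most $r_0$. A hole is \emph{free} if no other hole is within distance $r_0$. The dynamics is a \emph{balanced gas} if:
\begin{enumerate}
\item the rates of the moves of a hole depend only on the relative positions of the holes within distance $r_0$ of it;
\item a free hole jumps to each neighbouring site at rate $1$;
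\item for each hole, the displacements weighted by their rates sum to zero;
\item each hole has, for each axis, a move of positive rate parallel to that axis.
\end{enumerate}
\end{definition}

\begin{proposition}[Labelling the FEP]
Under either rule, the holes of the FEP can be labelled so as to form a balanced gas with $r_0=2$.
\end{proposition}
\begin{proof}
Consider a hole at $x$ and a direction $v$. If $x+v$ holds a particle that may jump to $x$, the hole jumps to $x+v$ at rate $1$. If $x+v$ is a hole, we exchange the two holes at rate $1$. Otherwise $x+v$ holds a blocked particle. Under either rule, $x+2v$ is then a hole and the particle cannot jump there either. In this case we exchange the holes at $x$ and $x+2v$ at rate $1/2$.

Exchanges do not alter $A$. In each of the three cases, the direction $v$ contributes exactly $v$ to the drift, and $\sum_{v\in\cV}v=0$. The other conditions are immediate.
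\end{proof}

From now on we consider a balanced gas with positions $X_i(t)$, and we keep the notation $\cL$ for its generator. The lift of $X_i$ to $\mathbb Z^d$ is a martingale with bounded jumps and rates. By Freedman's inequality, for $t\le T$,
\begin{equation}\label{disp}
\text{w.o.p., no hole moves by more than }L^2\sqrt{1+t}\text{ during }[0,t].
\end{equation}
Consequently, two groups of holes at distance more than $3L^2\sqrt{1+t}$ evolve independently up to time $t$, up to a negligible error in total variation. By Taylor's formula, for any $\psi:\T\to\mathbb R$,
\begin{equation}\label{lin}
\big|\cL[\psi(X_i)]-\Delta\psi(X_i)\big|\le C\,\mathbf 1_{\{i\text{ is not free}\}}\max_{B(X_i,2r_0)}|\nabla^2\psi| .
\end{equation}

\subsection{Encounters are rare}
For a set $J$ of labels, let $C^J_u$ be the number of holes of $J$ that are within distance $r_0$ of another hole of $J$ at time $u$. We write $C_u$ when $J$ contains all holes.

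\begin{lemma}[Time spent in contact]\label{contact}
Let $1\le r\le N$ and $t\le T$ with $t\lesssim r^2$. If the holes of $J$ start in a ball of radius $\lesssim r$, then w.o.p.
\[\int_0^tC_u^J\,du\lesssim|J|^{1+1/d}\,r .\]
\end{lemma}
\begin{proof}
Choose $|J|$ target points in the continuous torus, within distance $Cr$ of the centre of the ball and at mutual distances at least $\ell=cr|J|^{-1/d}$. Let $\mathcal P_u$ be the minimum, over bijections from $J$ to the targets, of the sum of squared distances from the holes to their targets.

Fix $u$ and an optimal assignment $(z_i)$. Each hole is in contact with boundedly many others, so we can select at least $cC^J_u$ disjoint pairs $\{i,i'\}$ at distance at most $r_0$. Lift holes and targets to $\mathbb R^d$, preserving the distance within each pair and from each hole to its target. At a later time $u'$, we may exchange the two targets of any pair, so
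\[
\mathcal P_{u'}\le\sum_{i\in J}|X_i(u')-z_i|^2-2\sum_{\{i,i'\}}\big[(X_i(u')-X_{i'}(u'))\cdot(z_i-z_{i'})\big]_- .
\]
The first sum has conditional mean at most $\mathcal P_u+C|J|(u'-u)$.

For a unit vector $\theta$, the process $Y=(X_i-X_{i'})\cdot\theta$ is a martingale with bounded jumps and rates. A move of $i$ by $z$ changes $X_i-X_{i'}$ by $z$ or $2z$, so by condition 4 the bracket of $Y$ grows at rate at least $c$. Comparing second and fourth moments gives $\E|Y_{u+t_1}-Y_u|\ge c\sqrt{t_1}$ for $t_1\ge1$. Since $|Y_u|\le r_0$, we get $\E[Y_{u+t_1}]_-\ge1$ for a large constant $t_1$, conditionally on the past at time $u$. Hence
\[
\E\mathcal P_{u+t_1}\le\E\mathcal P_u+C|J|-c\ell\,\E C_u^J ,
\]
and integrating over $u$ gives
\[
\E\int_0^tC^J_u\,du\le\frac C\ell\big(\mathcal P_0+|J|(1+t)\big).
\]
Let $b$ be twice the maximum of the right-hand side over all starting positions within distance $L^2\sqrt{1+t}$ of the given ones. Then $b\lesssim|J|^{1+1/d}r$. Apply Markov's inequality and the strong Markov property each time the integral crosses a multiple of $b$. The probability that it exceeds $L^2b$ while \eqref{disp} holds is at most $2^{-L^2}$.
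\end{proof}

In particular, under \eqref{regime} and from any initial configuration,
\begin{equation}\label{allcontacts}
\int_0^TC_u\,du\lesssim nN^2/R\qquad\text{w.o.p. and in expectation.}
\end{equation}

\begin{lemma}[Comparison with independent walks]\label{indep}
Let $\bX$ be a labelled balanced gas, and let $\mathbf W$ be independent walks with generator $\Delta$ and the same starting points. Then
\[
\tv(\bX_t,\mathbf W_t)\le C\int_0^t\frac{\E C_u}{1+t-u}\,du .
\]
\end{lemma}
\begin{proof}
Let $\Pi_t$ be the semigroup of $\mathbf W$, and let $|g|\le1$. By \eqref{hk}, all second differences of $\Pi_{t-u}g$, pure or mixed, are at most $C/(1+t-u)$. The two generators differ only through the moves of holes that are not free. Each move affects at most two coordinates, and the first-order terms cancel by condition 3. So the drift of $\Pi_{t-u}g(\bX_u)$ is at most $C\,C_u/(1+t-u)$ in absolute value.
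\end{proof}

\subsection{Good configurations}
We assume \eqref{regime} from now on, except in Section \ref{sec:few}, and we set
\[
q=n/N^d\le R^{-d},\qquad\sigma=L^{2d+26}R^{-d},\qquad k=L^{2d+27}.
\]
A \emph{ghost} is a walk with generator $\Delta$, independent of everything else. In this subsection $A$ is a multiset of at most $n+2$ points, some of which are holes and the others ghosts. Estimates \eqref{disp} and \eqref{lin} also hold for ghosts, which count as free.

\begin{lemma}[Macroscopic density]\label{macro}
If $|\nabla^m\psi|\lesssim N^{-m}$ for $m=1,2$, and $t\le T$, then w.o.p.
\[\Big|\sum_{x\in A_t}\psi(x)-\sum_{x\in A}p_t*\psi(x)\Big|\lesssim n/R .\]
\end{lemma}
\begin{proof}
Consider $\sum_ip_{t-u}*\psi(X_i(u))$. Its integrated drift is $\lesssim n/R$ by \eqref{lin} and \eqref{allcontacts}. Its martingale part is $\lesssim\sqrt n\le n/R$ by Freedman's inequality.
\end{proof}

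Let $H_w(A)=\max_x\sum_{y\in A}p_w(x-y)$. This is non-increasing in $w$.

\begin{lemma}[Approximate maximum principle]\label{maxp}
Let $R^2\le w\le N^2$ and $0\le u\le w$. If $H_{w+u}(A)\le2\sigma$, then w.o.p.
$H_w(A_u)\le H_{w+u}(A)+\sigma L^{-10}$.
\end{lemma}
\begin{proof}
Fix $x$ and put $r=\sqrt w$. Let $J$ be the set of points starting in $B(x,3L^2r)$. Every ball of radius $r$ contains at most $C\sigma r^d$ points, so $|J|\le CL^{2d}\sigma r^d$. By \eqref{disp} and \eqref{hk}, the other points, and all contacts with them, contribute negligibly.

Consider $\sum_{i\in J}p_{w+u-u'}(x-X_i(u'))$ for $u'\le u$. By \eqref{lin} and Lemma \ref{contact}, its integrated drift is $\lesssim r^{-d-2}|J|^{1+1/d}r\lesssim\sigma/R$. Its martingale part has jumps at most $Cr^{-d-1}\le\sigma L^{-26}$ and bracket at most $C|J|r^{-2d}\le C\sigma^2L^{-26}$. Freedman's inequality and a union bound over $x$ conclude the proof.
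\end{proof}

For $0\le j\le L^6$, let $\G_j$ be the family of multisets such that
\[
H_{R^2}(A)\le\sigma(1+jL^{-7}),\qquad\min_x\sum_{y\in A}p_{N^2/L^{20}}(x-y)\ge q\Big(\frac14-jL^{-7}\Big).
\]
We call them \emph{good}. A good multiset has at most $k$ points in each ball of radius $R$. By \eqref{hk}, it has $\gtrsim n$ points in each ball of radius $N/L^8$. The index $j$ records how many operations have been performed.

\begin{proposition}[Properties of good configurations]\label{good}\hfill
\begin{enumerate}
\item There is $t_0=CN^2$ such that, from any configuration with $n$ holes, $A_{t_0}\in\G_0$ w.o.p.
\item If $A\in\G_j$ and $t\le T$, then $A_t\in\G_{j+1}$ w.o.p.
\item Start from $A\in\G_j$, move at most $k$ points by at most $\sqrt R$ each, and add or delete at most four points. The result is in $\G_{j+1}$.
\item Let $A,A'\in\G_j$ be sets of the same size. Pair $A\setminus A'$ with $A'\setminus A$, and move the holes to their partners one at a time, in uniformly random order. Then w.o.p. all intermediate sets are in $\G_{j+1}$.
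\end{enumerate}
\end{proposition}
\begin{proof}
For 1 and 2, put $w_l=\min(2^lR^2,R^2+t,N^2)$ and $u_l=t-(w_l-R^2)$. We apply Lemma \ref{maxp} at most $CL$ times, in decreasing order of $l$, to obtain $H_{w_l}(A_{u_l})\le H_{w_{l+1}}(A_{u_{l+1}})+\sigma L^{-10}$. The starting value is either $H_{R^2+t}(A)\le H_{R^2}(A)$, or a value of $H_{N^2}$, which is at most $Cq\le\sigma/2$. This proves the upper condition. The lower condition follows from Lemma \ref{macro}, where for 1 we choose $t_0\ge N^2$ with $p_{t_0}\ge N^{-d}/2$.

In 3, the first quantity changes by at most $CkR^{-d-1/2}+CR^{-d}\le\sigma L^{-7}$. The second changes by $\lesssim N^{-d}\le q/R^2$.

For 4, let $m=|A\setminus A'|$, and first perform each move independently with probability $i/m$. At each $x$, both smoothed densities have as mean a convex combination of their values for $A$ and $A'$. The sums of squared increments are at most $C\sigma R^{-d}$ and $L^CnN^{-2d}$ respectively. By Hoeffding's inequality, the result is in $\G_{j+1}$ w.o.p. Finally we condition on performing exactly $i$ moves, which has probability at least $1/(m+1)$.
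\end{proof}

\section{Regularity of the semigroup}\label{sec:reg}
In this section $F$ is a function on the configurations with $n$ holes, or on those with $n-1$ holes, and $F_t=P_tF$. We measure first differences by
\[
\osc_j(F)=\max\{|F(A)-F(A')|:\ A,A'\in\G_j,\ |A\setminus A'|=1\}.
\]
By Proposition \ref{good}(4),
\begin{equation}\label{lip}
|F(A)-F(A')|\le|A\setminus A'|\,\osc_{j+1}(F)\qquad\text{for }A,A'\in\G_j .
\end{equation}
For second differences, let $\rho=20k^2$ and $M_x(A)=\sum_{y\in A\cap B(x,\rho)}(y-x)$. Set
\[
\omega_j(F)=\max_{A\in\G_j,\,x\in\T}\ \min_{\alpha\in\mathbb R,\,g\in\mathbb R^d}\ \max_{A'}\big|F(A')-\alpha-g\cdot M_x(A')\big|,
\]
where $A'$ ranges over the rearrangements of the holes of $A$ inside $B(x,\rho)$. By \eqref{lip}, $\omega_j(F)\le k\osc_{j+2}(F)$.

\subsection{Replacing holes by ghosts}
A ghost may sit on a hole, so we need to extend $F$. To \emph{insert} a hole at $x$ in $A$, choose $z$ uniformly among the shortest vectors such that $x+z\notin A$ and $x-z\notin A$, and add a hole at $x+z$. Such vectors exist since $|A|<N^d/2$. The vector $z$ has mean zero, it vanishes if $x\notin A$, and $|z|\le k$ in a good configuration.

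For a list $\bx$ of at most $k$ ghosts, let $\hat F(A,\bx)$ be the mean of $F$ after inserting holes at the points of $\bx$, in uniformly random order. It is symmetric in $\bx$. Let $K_u$ be the semigroup on pairs $(A,\bx)$ generated by $\cL+\Delta$, where $\cL$ acts on $A$ and $\Delta$ on each ghost. Duhamel's formula reads
\begin{equation}\label{duh}
\hat F_t=K_u\hat F_{t-u}+\int_0^uK_{u'}\,\mathcal E[F_{t-u'}]\,du',\qquad \mathcal E[F]=\widehat{\cL F}-(\cL+\Delta)\hat F .
\end{equation}
From now on, $\nabla$ acts on the ghost variables.

\begin{lemma}[The error is of second order]\label{ghost}
If the multiset formed by $A$ and $\bx$ is in $\G_j$, then for $u\le T$ and $m\le2$,
\[
|\nabla^mK_u\mathcal E[F](A,\bx)|\lesssim(1+u)^{-m/2}\Big(\frac1{1+u}+\frac1{R^2}\Big)\,\omega_{j+3}(F).
\]
\end{lemma}
\begin{proof}
We first bound $\mathcal E[F](A,\bx)$ for $(A,\bx)\in\G_{j+2}$. Link two ghosts if their distance is at most $10k$, and call the components \emph{groups}. Insertions in different groups are independent. For a group $\mathfrak g$, let $\cL_{\mathfrak g}$ collect the jumps that start within distance $3k$ of $\mathfrak g$, and let $\Delta_{\mathfrak g}$ act on its ghosts. All other jumps commute with insertion, so
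\[
\mathcal E[F]=\sum_{\mathfrak g}\Big(\widehat{\cL_{\mathfrak g}F}-(\cL_{\mathfrak g}+\Delta_{\mathfrak g})\hat F\Big).
\]
Given the insertions of the other groups, the term of $\mathfrak g$ is the integral of $F$ against a signed measure $\nu$ of total variation $\lesssim1$. The configurations charged by $\nu$ are rearrangements of one another inside a ball $B(x,\rho)$, and they lie in $\G_{j+3}$.

Clearly $\nu(1)=0$. We claim that $\nu(M_x)=0$. This quantity depends only on the holes near $\mathfrak g$, so we may compute it for a finite configuration in $\mathbb Z^d$ with $\mathfrak g$ as the only group. There, the sum of positions $M$ satisfies $\cL M=0$ and $\hat M(A,\bx)=M(A)+\sum_ix_i$. Hence $\nu(M_x)=\mathcal E[M]=0$.

It follows that $|\mathcal E[F]|\lesssim\omega_{j+3}(F)$. Moreover, $\mathcal E[F]=0$ unless some ghost is within distance $10k$ of a hole or of another ghost.

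The kernel of $\nabla^mK_u$ is that of $K_u$, with $p_u$ replaced by a difference of $p_u$ for at most two ghosts. By Proposition \ref{good}(2,3), it is carried by $\G_{j+2}$ up to a negligible error. For each ghost, given the other points, the sites at which it makes $\mathcal E[F]$ non-zero number $\lesssim1$ in each ball of radius $R$. By \eqref{hk}, the corresponding mass is $\lesssim(1+u)^{-m/2}((1+u)^{-d/2}+R^{-d})$. We conclude using $d\ge2$.
\end{proof}

\subsection{Decay of second differences}
\begin{proposition}[Regularity estimate]\label{reg}
For $t\le T$,
\[
\omega_j(F_t)\lesssim\frac{R^{3/8}}{1+t}\,\osc_{j+L^3}(F).
\]
\end{proposition}
\begin{proof}
Let $\tau=R^{1/4}$, and set
\[
a_j=\sup_{t\le T}\osc_j(F_t),\qquad b_j=\sup_{t\le T}(\tau+t)\,\omega_j(F_t).
\]
We prove that
\begin{align}
a_j&\lesssim\osc_{j+10}(F)+R^{-1/2}b_{j+10},\label{ineqa}\\
b_j&\lesssim R^{1/4}a_{j+10}+R^{-1/8}b_{j+10}.\label{ineqb}
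\end{align}
Then $Q_j=b_j+R^{3/8}a_j$ satisfies $Q_j\le L^CR^{3/8}\osc_{j+10}(F)+\frac12Q_{j+10}$. Iterating $L^2$ times proves the proposition, since $2^{-L^2}N^C$ is negligible.

\medskip\noindent\textit{Proof of \eqref{ineqa}.} Let $A+x$ and $A+y$ be in $\G_j$. Suppose first that $t\le\sqrt R$. Link two points of $A+x+y$ if their distance is at most $3L^2\sqrt{1+t}$. Each component has at most $k$ points, since otherwise a ball of radius $R$ would contain $k+1$ points. By \eqref{disp}, we can couple the two processes so that w.o.p. the holes outside the components of $x$ and $y$ move identically. Then \eqref{lip} gives $|F_t(A+x)-F_t(A+y)|\le2k\osc_{j+10}(F)$.

If $t>\sqrt R$, we use \eqref{duh} with one ghost and $u=t$. The first term varies by at most $\osc_{j+10}(F)$ with the position of the ghost. By Lemma \ref{ghost}, the integral is
\[
\lesssim b_{j+10}\int_0^t\Big(\frac1{1+u}+\frac1{R^2}\Big)\frac{du}{\tau+t-u}\lesssim R^{-1/2}b_{j+10}.
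\]

\medskip\noindent\textit{Proof of \eqref{ineqb}.} Write $a=a_{j+10}$ and $b=b_{j+10}$. For $t\le8\tau$ we use $\omega_j(F_t)\le ka$. Let $t>8\tau$, $A\in\G_j$ and $x\in\T$.

Call \emph{inner} the holes joined to $B(x,\rho)$ by a chain of holes with steps at most $3L^2\sqrt{1+2\tau}$. There are $m\le k$ of them, at distance $\lesssim\sqrt\tau$ from $x$. Let $A^o$ be the set of the other holes. A rearrangement $A'$ of $A$ in $B(x,\rho)$ consists of $A^o$ and a list $\bx$ of inner positions. Let $\bX$ be the gas of $m$ holes started from $\bx$, and let $(A^o_u)$ be an independent gas started from $A^o$. By \eqref{disp},
\begin{equation}\label{split}
F_t(A')=\E f(\bX_{2\tau}),\qquad\text{where}\quad f(\by)=\E\,\hat F_{t-2\tau}(A^o_{2\tau},\by).
\end{equation}
The function $f$ does not depend on the rearrangement. There is a cube $D$ centred at $x$, of side $\lesssim\sqrt\tau$, such that $\bX_{2\tau}\in D^m$ w.o.p. For every $\by\in D^m$, we have $(A^o_{2\tau},\by)\in\G_{j+2}$ w.o.p.

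Expand $\hat F_{t-2\tau}$ by \eqref{duh} with $u=t/4$, so that only times at least $t/2$ appear. Write $f=f_1+f_2$, where $f_1$ is the part of the integral with $u'\le\sqrt R$. Both functions are symmetric. On $D^m$ we have
\begin{equation}\label{f12}
|f_1|\lesssim\frac bt,\qquad|\nabla^2f_2|\lesssim\frac at+R^{-1/2}\,\frac bt .
\end{equation}
The terms in $b$ come from Lemma \ref{ghost} with $m=0$ and $m=2$. The term $a/t$ comes from $\nabla^2K_u\hat F_{t-2\tau-u}$. Indeed, its ghost kernel has sum zero and total variation at most $C/t$. For a fixed set of holes, \eqref{lip} shows that $\hat F_{t-2\tau-u}$ varies by at most $ka$ over good positions of the ghosts.

Expand $f_2$ to first order at $(x,\dots,x)$. By symmetry the linear term is $g\cdot\sum_i(y_i-x)$ for some $g\in\mathbb R^d$. Since $\sum_iX_i$ is a martingale, there is $\alpha$, independent of $A'$, such that
\[
|\E f_2(\bX_{2\tau})-\alpha-g\cdot M_x(A')|\lesssim\tau\Big(\frac at+R^{-1/2}\frac bt\Big).
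\]

It remains to show that $\E f_1(\bX_{2\tau})$ hardly depends on $A'$. Two rearrangements give lists $\bx,\bx'$ with $|x_i-x_i'|\le2\rho$. For $u\ge\tau$, independent walks started from these lists have laws at distance $\lesssim\tau^{-1/2}$. Lemma \ref{contact} gives $\E\int_0^{2\tau}C_u\,du\lesssim\sqrt\tau$ for the gas $\bX$. By Lemma \ref{indep}, the average of $\tv(\bX_u,\bX'_u)$ over $u\in[\tau,2\tau]$ is therefore $\lesssim\tau^{-1/2}$. This distance is non-increasing in $u$, so the same bound holds at $u=2\tau$. Thus $\E f_1(\bX_{2\tau})$ varies by $\lesssim\tau^{-1/2}b/t$.

Altogether $t\,\omega_j(F_t)\lesssim\tau a+(\tau R^{-1/2}+\tau^{-1/2})\,b$, which is \eqref{ineqb}.
\end{proof}

\subsection{One additional hole}
Let $U_t(A,x)=\hat F_t(A,x)$ be the function with a single ghost. Thus $U_t(A,x)=F_t(A+x)$ for $x\notin A$.

\begin{corollary}[A hole behaves like a ghost]\label{one}
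Let $A\in\G_j$ and $x\in\T$. With $a=\osc_{j+2L^3}(F)$, we have at $(A,x)$
\begin{align}
|\nabla U_t|&\lesssim R^{3/8}a/\sqrt{1+t}&&(t\le T),\label{grad}\\
|\nabla U_t-\nabla K_tU_0|&\le R^{-1/2}a/\sqrt t&&(R^2\le t\le T).\label{fact}
\end{align}
With $a=\osc_{j+L^5}(F)$, we have for $t_*\le t\le T$
\begin{equation}\label{long}
|\nabla U_t|\lesssim\frac{ae^{-\lambda t}}N,\qquad|\nabla U_t-\nabla K_tU_0|\lesssim R^{-1/2}\,\frac{ae^{-\lambda t}}N .
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{hk}, $|\nabla K_tU_0|\le Ca/\sqrt{1+t}$. By \eqref{duh}, Lemma \ref{ghost} and Proposition \ref{reg},
\[
|\nabla U_t-\nabla K_tU_0|\lesssim\int_0^t\Big(\frac1{1+u}+\frac1{R^2}\Big)\frac{R^{3/8}a\,du}{\sqrt{1+u}\,(1+t-u)}\lesssim R^{3/8}a\Big(\frac1{1+t}+\frac{1}{R^2\sqrt{1+t}}\Big).
\]
This gives \eqref{grad} and \eqref{fact}.

For \eqref{long}, choose $0=u_0<\dots<u_m=t$ with $m\le CL$ and steps in $[t_*,N^2]$. Let $a^{(l)}$ be the oscillation of $F_{u_l}$, taken with index $j+3L^3(m-l)$. By \eqref{fact},
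\[
\nabla U_{u_{l+1}}=K_{u_{l+1}-u_l}\nabla U_{u_l}+E_l,\qquad|E_l|\lesssim R^{-1/2}a^{(l)}/N .
\]
All these functions have sum zero in $x$, so \eqref{gap} applies. Hence $|\nabla K_{u_l}U_0|\lesssim ae^{-\lambda u_l}/N$ for $l\ge1$, and
\[
|\nabla U_{u_l}-\nabla K_{u_l}U_0|\lesssim\frac{R^{-1/2}e^{-\lambda u_l}}N\sum_{l'<l}e^{\lambda u_{l'}}a^{(l')} .
\]
Summing gradients along a path of length at most $dN$ gives $e^{\lambda u_l}a^{(l)}\le L^Ca+L^CR^{-1/2}\sum_{l'<l}e^{\lambda u_{l'}}a^{(l')}$. By induction, $e^{\lambda u_l}a^{(l)}\le2L^Ca$, and \eqref{long} follows.
\end{proof}

\section{Proof of the upper bound}\label{sec:ub}
Summing \eqref{long} over the $n$ holes would show mixing at twice the correct time. We have to gain a factor $\sqrt n$, and then identify the constant.

\subsection{A tagged hole}
\begin{lemma}[A tagged hole behaves like a ghost]\label{tag}
Let $A=\{x_1,\dots,x_n\}\in\G_j$ and $t\le T$. Let $(\Theta_u)_{u\le t}$ be functions of a set of $n-1$ holes and a site, bounded by $\theta$ on $\G_{j+3L^3}\times\T$. Then
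\[
\int_0^t\sum_{i=1}^n\Big|\E\,\Theta_u\big(A_u-X_i(u),X_i(u)\big)-K_u\Theta_u(A-x_i,x_i)\Big|\,du\lesssim R^{-1/2}\,\theta nN^2 .
\]
\end{lemma}
\begin{proof}
Fix $u$ and $i$. For $u'\le u$, put $w=u-u'$ and $Z=K_w\Theta_u$. We bound the drift of $Z(A_{u'}-X_i,X_i)$ in the state $(B,x)$. If $i$ is free, the pair has generator $\cL+\Delta$ and the drift vanishes.

Otherwise the drift is $\nu(Z)$, where $\nu$ is a signed measure of bounded total variation. It charges pairs $(B',x')$ with $|x'-x|\le r_0$, where $B'$ is $B$ with at most one hole near $x$ moved by at most $r_0$. By condition 3, $\nu$ annihilates constants, $x'-x$ and $M_x(B')$. Write
\[
Z(B',x')=Z(B',x)+Z(B,x')-Z(B,x)+\text{(mixed difference)}.
\]
We have $Z(\cdot,x)=P_w[p_w*\Theta_u(\cdot,x)]$. By Proposition \ref{reg}, the first term contributes $\lesssim R^{3/8}\theta/(1+w)$. By \eqref{hk}, the second contributes at most $C\theta/(1+w)$. Next, $\nabla Z(\cdot,x)$ is $P_w$ applied to a function bounded by $C\theta/\sqrt{1+w}$ on good sets. So by \eqref{grad} the mixed difference is $\lesssim R^{3/8}\theta/(1+w)$.

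The sum over $i$ in the statement is thus $\lesssim R^{3/8}\theta\int_0^u\E C_{u'}\,du'/(1+u-u')$. Integrate over $u$ and use \eqref{allcontacts}.
\end{proof}

\subsection{One hole is hidden among the others}
\begin{proposition}[Gain of a square root]\label{hide}
If $0\le f\le1$ and $j\le L^6/2$, then $\osc_j(P_{t_*}f)\lesssim n^{-1/2}$.
\end{proposition}
\begin{proof}
Let $t=N^2/L^4$, $0\le F\le1$ and $a=\osc_{j+10L^3}(F)$. It suffices to prove
\begin{equation}\label{half}
\osc_j(F_t)\le a/2+L^Cn^{-1/2}
\end{equation}
and to iterate $L^2$ times.

Put $g=\nabla K_tU_0$. By \eqref{hk}, moving $x$ by one step changes $g(B,x)$ by at most $Ca/t$. Also, $g(\cdot,x)$ is $P_t$ applied to a function bounded by $Ca/\sqrt t$ on good sets. By \eqref{fact} and \eqref{hk}, moving one hole of $B$ by a distance $r$ therefore changes $g(B,x)$ by at most $Car/t$.

Fix $B\in\G_{j+1}$ with $n-1$ holes, and a site $x$. Let $A=\{x_1,\dots,x_n\}$ be obtained by inserting a hole at $x$ in $B$. Let $J$ be the set of labels in $B(x,N/L^8)$, so that $|J|\gtrsim n$. Put $g_i=g(A-x_i,x_i)$. By the previous paragraph,
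\begin{equation}\label{near}
|g_i-g(B,x)|\le CL^{-4}a/N\qquad\text{for }i\in J.
\end{equation}

Start the gas from $A$, and put $Y_i(u)=\nabla U_{t-u}(A_u-X_i(u),X_i(u))$ for $u\le t/2$. By \eqref{fact}, $|Y_i|\lesssim a/N$ and $|K_u\nabla U_{t-u}-g|\lesssim R^{-1/2}a/N$. Lemma \ref{tag} then gives
\begin{equation}\label{persist}
\frac t2\sum_{i\in J}|g_i|\le\E\int_0^{t/2}\sum_{i\in J}|Y_i(u)|\,du+L^CR^{-1/2}anN .
\end{equation}
By \eqref{allcontacts}, holes that are not free contribute $\lesssim anN/R$ to the integral. For a free hole, the coordinates of $Y_i$ are the jumps that it causes in the martingale $F_{t-u}(A_u)$, each at rate $1$. This martingale has variance at most $1$, so
\[
\E\int_0^{t/2}\sum_{i\text{ free}}|Y_i(u)|^2\,du\le1 .
\]
By the Cauchy--Schwarz inequality, free holes contribute at most $\sqrt{nt}$ to \eqref{persist}. Hence $\min_{i\in J}|g_i|\lesssim(n^{-1/2}+R^{-1/2}a)/N$. Together with \eqref{near} and \eqref{fact}, this gives
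\[
N|\nabla U_t(B,x)|\le CL^{-4}a+L^C(n^{-1/2}+R^{-1/2}a).
\]
Summing along a path of length at most $dN$ proves \eqref{half}.
\end{proof}

\subsection{The slowest modes}
Here and in Sections \ref{sec:concl} and \ref{sec:lb}, $t$ is a time such that
\[
\kappa=\sqrt n\,e^{-\lambda t}\quad\text{stays bounded away from $0$ and $\infty$.}
\]
Then $e^{-\lambda t}\le C/R$ and $t+t_*\le T$. Note also that $\lambda t_*\to0$. We start from configurations in $\G_1$, and we use Corollary \ref{one} and Lemma \ref{tag} a bounded number of times. All indices therefore stay below $CL^5\le L^6/2$, and we omit them. Error terms are uniform.

Define
\[
\Phi(A)=\frac1{\sqrt n}\sum_{x\in A}\phi(x),\qquad\Phi_u=P_{t_*+u}\Phi,\qquad\cN=\Phi_0(A_t)-\Phi_t(A).
\]
Insertion has mean zero, so $\hat\Phi(B,x)=\Phi(B)+n^{-1/2}(\phi(x)+O(k^2/N^2))$ for good $B$. By \eqref{long},
\begin{equation}\label{gradphi}
\nabla\hat\Phi_u(B,x)=n^{-1/2}e^{-\lambda(t_*+u)}\big(\nabla\phi(x)+O(L^CR^{-1/2}/N)\big).
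\end{equation}

\begin{lemma}[Central limit theorem]\label{clt}
From any sequence of configurations $A\in\G_1$ with $n$ holes, $\cN$ is bounded in $L^2$ and converges in law to a standard Gaussian vector of $\mathbb R^{2d}$.
\end{lemma}
\begin{proof}
The vector $\cN$ is the final value of the martingale $\Phi_{t-u}(A_u)-\Phi_t(A)$. By \eqref{gradphi} and \eqref{allcontacts}, its bracket matrix equals, up to $o(1)$ in $L^1$,
\[
\int_0^te^{-2\lambda(t_*+t-u)}\,\frac1n\sum_{x\in A_u}\sum_{v\in\cV}\nabla_v\phi(x)\otimes\nabla_v\phi(x)\,du .
\]
The spatial mean of $\sum_v\nabla_v\phi\otimes\nabla_v\phi$ is $2\lambda\,\mathrm{Id}$. By Lemma \ref{macro} and \eqref{gap}, the average over $A_u$ differs from this mean by $O(N^{-2}(e^{-\lambda u}+L^C/R))$. So the bracket tends to $\mathrm{Id}$ in $L^1$.

Jumps from good configurations are $o(1)$, and the expected number of other jumps is negligible. The largest jump thus tends to $0$ in $L^2$. These two facts are the hypotheses of the martingale central limit theorem.
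\end{proof}

Let $0\le f\le1$ and $G=P_{t_*}f$. We now put $F_u=P_{t_*+u}G$, with one-ghost function $U_u$, and
\[
\beta(A)=\E_A\big[F_0(A_t)\,\cN\big]\in\mathbb R^{2d}.
\]

\begin{proposition}[Effect of moving one hole]\label{move}
For $A\in\G_1$ with $n$ holes, $x\in A$ and $y\notin A$,
\[
F_t(A-x+y)-F_t(A)=\frac\kappa n\Big(\beta(A)\cdot\big(\phi(y)-\phi(x)\big)+o(1)\Big).
\]
\end{proposition}
\begin{proof}
For $B$ with $n-1$ holes, let
\[
\gamma(B)=\frac{\sqrt n}{N^d}\sum_{z\in\T}\phi(z)\,\hat G(B,z),\qquad\gamma_u=P_{t_*+u}\gamma .
\]
By Proposition \ref{hide}, $\osc(G)\lesssim n^{-1/2}$, so $|\gamma|\lesssim1$ on good sets. By \eqref{long} and \eqref{modes},
\begin{equation}\label{gam}
F_t(A-x+y)-F_t(A)=\frac{\kappa e^{-\lambda t_*}}n\Big(\gamma_t(A-x)\cdot\big(\phi(y)-\phi(x)\big)+o(1)\Big).
\end{equation}
Applying \eqref{long} to $\gamma$ gives $\osc(\gamma_t)\lesssim e^{-\lambda t}$. So, up to $o(1)$, $\gamma_t(A-x)$ does not depend on $x\in A$. It remains to identify it with $\beta(A)$.

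The vector $\beta(A)$ is the expected bracket of the martingales $F_{t-u}(A_u)$ and $\Phi_{t-u}(A_u)$. Let
\[
\Theta_u(B,z)=\sum_{v\in\cV}\nabla_vU_{t-u}(B,z)\,\nabla_v\phi(z).
\]
By \eqref{long}, $|\nabla U_{t-u}|\lesssim n^{-1/2}e^{-\lambda(t-u)}/N$. We use \eqref{gradphi} for free holes and \eqref{allcontacts} for the others, and then Lemma \ref{tag}:
\begin{align*}
\beta(A)&=\frac1{\sqrt n}\int_0^te^{-\lambda(t_*+t-u)}\sum_i\E\,\Theta_u\big(A_u-X_i(u),X_i(u)\big)\,du+o(1)\\
&=\frac1{\sqrt n}\int_0^te^{-\lambda(t_*+t-u)}\sum_iK_u\Theta_u(A-x_i,x_i)\,du+o(1).
\end{align*}
By \eqref{long} and summation by parts, the mean of $\Theta_u(B,\cdot)$ over $\T$ is
\[
2\lambda\,n^{-1/2}e^{-\lambda(t_*+t-u)}\big(\gamma_{t-u}(B)+O(L^CR^{-1/2})\big).
\]
By \eqref{gap}, replacing $\Theta_u$ by this mean changes $K_u\Theta_u$ by $\lesssim n^{-1/2}N^{-2}e^{-\lambda t}$. The total error is $\lesssim e^{-\lambda t}$, hence $o(1)$. Since $P_u\gamma_{t-u}=\gamma_t$, we obtain
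\[
\beta(A)=\Big(\int_0^t2\lambda e^{-2\lambda(t_*+t-u)}\,du\Big)\,\frac1n\sum_i\gamma_t(A-x_i)+o(1).
\]
The integral tends to $1$, and $\beta$ is bounded by Lemma \ref{clt}. So $\gamma_t(A-x)=\beta(A)+o(1)$, and \eqref{gam} concludes the proof.
\end{proof}

\subsection{From one hole to the profile}\label{sec:concl}
Let $\Psi$ be the standard Gaussian distribution function. Let $I=\Psi'\circ\Psi^{-1}$, with $I(0)=I(1)=0$. If $Z\in[0,1]$ and $\xi$ is a standard Gaussian vector, then $|\E[Z\xi]|\le I(\E Z)$. Indeed, for a given mean, the maximum is attained by the indicator of a half-space. By Lemma \ref{clt}, arguing along subsequences,
\begin{equation}\label{iso}
|\beta(A)|\le I(F_t(A))+o(1)\qquad\text{uniformly in }A\in\G_1\text{ and }f.
\end{equation}

\begin{lemma}[Distance between two starting points]\label{two}
Uniformly in $f$ and in $A,A'\in\G_0$ with $n$ holes,
\[
|F_t(A')-F_t(A)|\le\erf\Big(\frac{\mu}{2\sqrt2}\Big)+o(1),\qquad\text{where }\mu=e^{-\lambda t}|\Phi(A')-\Phi(A)| .
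\]
\end{lemma}
\begin{proof}
Let $A=A^{0},\dots,A^{m}=A'$ be the random path of Proposition \ref{good}(4). Let $D_i$ be the increment of $\phi$ in the $i$-th move, and $\bar D$ the average of these increments. Then $m\bar D=\sqrt n(\Phi(A')-\Phi(A))$. Given the first $i$ moves, the mean $\bar D_i$ of $D_{i+1}$ is the average over the remaining moves. These form a sample without replacement, so $\E|\bar D_i-\bar D|\le C(m-i)^{-1/2}$.

For $\varepsilon>0$, the function $S_\varepsilon(z)=\int_0^z(I(y)+\varepsilon)^{-1}dy$ is $C^1$ on $[0,1]$. By Proposition \ref{move} and \eqref{iso},
\[
\E\big[S_\varepsilon(F_t(A^{i+1}))-S_\varepsilon(F_t(A^i))\big]=\frac\kappa n\Big(\E\,\frac{\beta(A^i)\cdot\bar D_i}{I(F_t(A^i))+\varepsilon}+o(1)\Big)\le\frac\kappa n\big(\E|\bar D_i|+o(1)\big).
\]
Summing over $i<m\le n$ gives $S_\varepsilon(F_t(A'))-S_\varepsilon(F_t(A))\le\mu+o(1)$.

Take a subsequence along which $F_t(A)\to z$, $F_t(A')\to z'$ and $\mu$ converges. By symmetry we may assume $z\le z'$. Letting $\varepsilon\to0$ gives $\int_z^{z'}dy/I(y)\le\lim\mu$. If $z<z'$, this reads $\Psi^{-1}(z')-\Psi^{-1}(z)\le\lim\mu$. The claim follows, since an interval of length $\mu$ has Gaussian measure at most $\erf(\mu/(2\sqrt2))$.
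\end{proof}

\begin{proof}[Proof of Proposition \ref{UB}]
Let $A$ be arbitrary and let $A'$ have law $\pi$. By Proposition \ref{good}(1) and Lemma \ref{macro}, w.o.p.
\begin{equation}\label{burn}
A_{t_0},A'\in\G_0,\qquad\Phi(A_{t_0})=e^{-\lambda t_0}\Phi(A)+o(\sqrt n),\qquad\Phi(A')=o(\sqrt n).
\end{equation}
For $A'$ we used $\pi=\pi P_{t_0}=\pi P_T$. Take $t=t_N(s)-t_0-2t_*$. Then
\[
P_{t_N(s)}f(A)-\pi(f)=\E\big[F_t(A_{t_0})-F_t(A')\big].
\]
Since $|\Phi(A)|=\sqrt{2n}\,\mathfrak m(A)$, Lemma \ref{two} applies with $\mu=\sqrt2\,\mathfrak m(A)e^{-4\pi^2s}+o(1)$. We conclude by taking the supremum over $f$.
\end{proof}

\subsection{The case of few holes}\label{sec:few}
\begin{proof}[Proof of Proposition \ref{few}]
Here $n\le R^2$, and Lemma \ref{contact} gives $\E\int_0^TC_u\,du\lesssim R^4N$. By Lemma \ref{indep}, for any initial law, every subinterval of $[0,T]$ of length $N^{3/2}$ contains a time $u$ with $\tv(\bX_u,\mathbf W_u)=o(1)$.

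Apply this to $\pi$ near time $T$. It shows that $\pi$ is within $o(1)$ of the law of $n$ independent uniform unlabelled points. The distance to $\pi$ is non-increasing in time. So it is enough to prove the limit for unlabelled independent walks, at times $u=t_N(s)+o(N^2)$.

By \eqref{modes}, the density of $\mathbf W_u$ with respect to the uniform law is $\prod_i(1+Z_i)$. Under the uniform law, the $Z_i$ are independent, centred and $O(n^{-1/2})$. Since $|\phi|^2=2d$, we have $\sum_i\E Z_i^2\to\mu^2$ with $\mu=\sqrt{2d}\,e^{-4\pi^2s}$, whatever the starting points. The logarithm of the density thus converges to a Gaussian with mean $-\mu^2/2$ and variance $\mu^2$. Hence the labelled distance tends to $\erf(\mu/(2\sqrt2))$, which gives the upper bound.

For the lower bound, start all holes within distance $o(N)$ of the origin. The statistic $\Phi$ does not depend on the labels. It converges to a Gaussian vector with identity covariance, whose mean has norm $\mu$ at time $u$ and is zero at equilibrium. These two Gaussian laws are at distance $\erf(\mu/(2\sqrt2))$.
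\end{proof}

\section{Proof of the lower bound}\label{sec:lb}
\begin{proof}[Proof of Proposition \ref{LB}]
Take $t=t_N(s)-t_0$. Sum \eqref{gradphi} along lattice paths, and then along a path given by Proposition \ref{good}(4). For $B,B'\in\G_0$ with $n$ holes, this gives
\[
\Phi_t(B)-\Phi_t(B')=e^{-\lambda t}\big(\Phi(B)-\Phi(B')\big)+o(1).
\]
So there is a vector $c_N$ such that $\Phi_t=c_N+e^{-\lambda t}\Phi+o(1)$ on $\G_0$. We use $\Phi_0-c_N$ as a distinguishing statistic.

Start from $A$ and apply the Markov property at time $t_0$. By \eqref{burn}, w.o.p.
\[
\Phi_0(A_{t_N(s)})-c_N=e^{-\lambda t_N(s)}\Phi(A)+\cN+o(1),
\]
where $\cN$ is asymptotically a standard Gaussian vector by Lemma \ref{clt}. The same argument applied to the stationary process shows that, under $\pi$, the statistic $\Phi_0-c_N$ is asymptotically standard Gaussian.

The shift has norm $\mu=\sqrt2\,\mathfrak m(A)e^{-4\pi^2s}+o(1)$. Consider the half-space of points closer to the shift than to the origin. Its probabilities under the two laws differ by $\erf(\mu/(2\sqrt2))+o(1)$. This proves the proposition.
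\end{proof}

\end{document}
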